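\documentclass[aps,prd,a4paper,nofootinbib,onecolumn,amsfonts,amssymb,amsmath]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Quantum-inspired collapse without homogeneity: regularity and event horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the spherical collapse of a massless scalar field when gravity responds to a bounded effective density. The initial profile is smooth and untrapped, but it can be arbitrarily large and inhomogeneous. We prove that no singularity forms at finite advanced time and finite maximal proper time from the initial data. This holds both for effective densities that saturate and for those that produce a bounce. In the saturating case the solution is smooth at every finite advanced time. We then determine what distant observers see. Their past is always regular, and they live forever. Below an explicit minimal mass there is no event horizon for any profile, while above it there are profiles of every mass that form one. A single trapped sphere implies an event horizon, even if the matter later bounces and becomes antitrapped.
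\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts that a collapsing body can end in a singularity, and quantum gravity is expected to correct this prediction. In the absence of a full theory, one can model the correction by weakening gravity near a critical density $\rho_{\rm cr}$~\cite{markov,lqc}. Two questions then arise: whether the singularity really disappears, and whether the region that replaces it can be seen from far away.

Bambi, Malafarina and Modesto~\cite{bmm} addressed both for homogeneous dust and radiation, with the effective density
\begin{equation}\label{bmmlaw}
\rho_{\rm eff}=\rho\,(1-\rho/\rho_{\rm cr})^\gamma .
\end{equation}
For $\gamma=1$ their cloud bounces, and no trapped surface appears below a minimal mass. They also argued, without following the light rays, that heavier clouds have only temporary apparent horizons and no event horizon. Related homogeneous models of scalar field collapse are in Ref.~\cite{scalar}.

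Later work has shown how much depends on homogeneity. The homogeneous ball can be matched to a corrected vacuum exterior~\cite{lmyz}, and that geometry can be modified by hand so that the horizon ends~\cite{hrs}. In the corresponding inhomogeneous theory, however, every continuous, compactly supported, marginally bound dust profile develops a shell-crossing singularity~\cite{fhw}. Crossings have also been found with pressure and for other bouncing laws~\cite{cross}. Proposals to go past them use shock waves, thin shells, or a phenomenological equation solved numerically~\cite{beyond}.

There are now also covariant spherical equations that couple such corrections to general matter~\cite{master,npqt,gl}. They give regular black holes from homogeneous stars and thin shells~\cite{npqt}. In a related dilaton model, simulations of scalar collapse show a mass gap and no singularity~\cite{zk}. Two recent papers are closest to ours. Di Filippo~\cite{df} extended Penrose's theorem to quasi-topological gravities, so that a trapped sphere implies null incompleteness there. Liu and Soranidis~\cite{ls} coupled the equations used below to two streams of null dust. They established a local reversal from trapping to antitrapping, a mass bound for slices containing trapped spheres, and the persistence of the outer horizon for an initially trapped shell. As far as we know, no earlier work proves that these corrections prevent singularities for general data of a propagating field.

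Here we give such a proof. The matter is a massless scalar field. Unlike dust or a fluid, it has no caustics or shocks of its own, so any singularity would be gravitational. We impose neither smallness nor homogeneity, and we allow the effective coupling to change sign. We also settle the horizon question within these equations. The minimal mass of Ref.~\cite{bmm} turns out to be the sharp threshold over all profiles, while the temporary apparent horizon without an event horizon never occurs.

In Section~\ref{classical} we set up the classical problem. In Section~\ref{quantum} we introduce the effective density, state two theorems, and prove them. Section~\ref{end} discusses their meaning and their limits.

\section{Gravitational collapse}\label{classical}

We write the spherically symmetric metric as
\begin{equation}
ds^2=g_{ab}\,dy^ady^b+R^2d\Omega^2=-w\,du\,dv+R^2d\Omega^2 ,
\end{equation}
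where $u$ and $v$ grow to the future and $a,b$ are two-dimensional indices. We set $8\pi G=1$ and express masses as lengths. With $\Theta_{ab}=T_{ab}-g_{ab}T^c{}_c$, Einstein's equations read
\begin{equation}\label{cov}
\nabla^aR\,\nabla_aR=f,\qquad
\nabla_aF=R^2\Theta_{ab}\nabla^bR,\qquad
\nabla_a\nabla_bR=\tfrac12 f_R\,g_{ab}+\tfrac12R^2f_F\,\Theta_{ab},
\end{equation}
where $f(R,F)=1-F/R$ and $F$ is twice the enclosed mass. Subscripts denote partial derivatives, so $f_R$ is taken at fixed $F$. We keep $f$ general, since it is the only thing that will change.

\subsection{Classical scalar field model}

For a massless scalar field $\phi$ we have $T_{uu}=\phi_u^2$, $T_{vv}=\phi_v^2$ and $T_{uv}=0$. Put $\Phi=R\phi$ and $Z=\phi_u\phi_v/w$. Eqs.~\eqref{cov} and $\Box\phi=0$ become
\begin{gather}
-4R_uR_v/w=f, \label{norm}\\
R_{uv}=-\tfrac14wf_R,\qquad \Phi_{uv}=-\tfrac14w\,(f_R/R)\,\Phi, \label{wave}\\
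F_u=-2R^2R_v\phi_u^2/w,\qquad F_v=-2R^2R_u\phi_v^2/w, \label{mass}\\
(R_u/w)_u=R^2f_F\phi_u^2/(2w),\qquad (R_v/w)_v=R^2f_F\phi_v^2/(2w). \label{ray}
\end{gather}
They are completed by their integrability condition, the angular field equation,
\begin{equation}\label{curv}
(\ln w)_{uv}=w\left(-\tfrac14f_{RR}+Rf_FZ+R^4f_{FF}Z^2\right).
\end{equation}
A sphere is untrapped if $f>0$, trapped if $R_u,R_v<0$, and antitrapped if $R_u,R_v>0$.

\subsection{Initial data and their development}

We work in $\T=\{0\le u\le v<\infty\}$, with the center $R=0$ at $u=v$. On the initial light cone $u=0$ we set $R=v/2$ and choose any smooth function $\phi(R)$. Then $F$ follows from $dF/dR=\frac12fR^2(d\phi/dR)^2$ with $F(0)=0$, and $w$ from Eq.~\eqref{ray} with $w(0,0)=1$. We require only that, on this cone,
\begin{equation}\label{data}
f>0,\qquad F\to2M<\infty\quad\text{as }R\to\infty .
\end{equation}

We call a solution smooth if $w>0$, $R$, $\phi$ and $F/R^3$ are smooth in $(u,v)$ up to the center, with $R>0$ elsewhere. By Eqs.~\eqref{cov} and \eqref{curv}, all components of the Riemann tensor are then finite, also at the center. The development $\D$ is the largest relatively open subset of $\T$ that contains the causal past $J^-(p)$ of each of its points and carries a smooth solution.

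The \emph{age} $\tau(p)$ of $p\in\D$ is the supremum of the proper times of causal curves from the initial cone to $p$. It is the analogue of the cosmological time function~\cite{agh}, and it is continuous on $\D$. As in Refs.~\cite{daf,kom}, we call $p\in\T\setminus\D$ a \emph{first singular point} if $J^-(p)\setminus\{p\}\subset\D$. Every point of $\T\setminus\D$ has one in its causal past, found by minimizing $u+v$.

In general relativity, singularities do form at finite $v$ and finite age~\cite{chr91}. A contracting homogeneous core is the simplest example. Numerical work also finds black holes of arbitrarily small mass~\cite{chop}.

\section{Quantum-inspired collapse}\label{quantum}

Choose the unit of length so that $\rho_{\rm cr}=3$. The mean density inside a sphere, in units of $\rho_{\rm cr}$, is $x=F/R^3$. We apply the effective law $\rho_{\rm eff}=3\psi(x)$ to this mean density. That is, we keep Eqs.~\eqref{cov}--\eqref{curv} and take
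\begin{equation}\label{f}
f=1-R^2\psi(x),\qquad f_F=-\psi_x/R,\qquad f_R=RW(x),\qquad W=3x\psi_x-2\psi .
\end{equation}
For a flat homogeneous cloud this gives $3\dot a^2/a^2=\rho_{\rm eff}$, as in Ref.~\cite{bmm}. These equations are not new. Where $\psi_x>0$ they are the spherical equations of non-polynomial quasi-topological gravity~\cite{npqt}, and for either sign they belong to the class of Refs.~\cite{gl,ls}.

We make three assumptions on the law.
\begin{enumerate}
\item $\psi$ is smooth on $[0,\infty)$, with $\psi(0)=0$ and $\psi_x(0)=1$, and $\psi$, $x\psi_x$, $x^2\psi_{xx}$ are bounded.
\item The law is either \emph{saturating} or \emph{bouncing}. Saturating means $\psi_x>0$ everywhere. Bouncing means that $\limsup_{x\to\infty}\psi\le0$ and that the only critical point in $\{\psi>0\}$ is a nondegenerate maximum $x_m$.
\item The function $q=x^{-2/3}\psi$ has only one critical point $x_e$ in $\{\psi>0\}$.
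\end{enumerate}
Saturating examples are $x/(1+x)$, which gives the Hayward metric~\cite{hay}, and $x/\sqrt{1+x^2}$~\cite{npqt}. A bouncing example is $x(1-x)/(1+x)^2$~\cite{ls}. Eq.~\eqref{bmmlaw} with $\gamma=1$, or any odd $\gamma$, gives a bouncing law: take $\psi=x(1-x)^\gamma$ for $x\le1$, with any non-positive continuation that obeys assumption 1. A continuation must be specified because inhomogeneous matter can reach $x>1$.

Since $f=1-F^{2/3}q(x)$, a sphere with $f\le0$ needs $F\ge F_{\min}$, where
\begin{equation}
F_{\min}=2M_{\min}=q(x_e)^{-3/2}.
\end{equation}
For $\gamma=1$ we have $x_e=1/4$ and $M_{\min}=8/\sqrt{27}$, the value found for homogeneous dust in Ref.~\cite{bmm}.

\begin{theorem}\label{T1}
Under assumptions 1 and 2, for all data obeying Eq.~\eqref{data} and all finite $v_1,\tau_1$, the set $\{p\in\D: v\le v_1,\ \tau\le\tau_1\}$ is compact. In particular, the density and the curvature are bounded on it. For a saturating law, $\D=\T$.
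\end{theorem}

\begin{theorem}\label{T2}
Under assumptions 1--3, for all data obeying Eq.~\eqref{data}, there is $u_H\in(0,\infty]$ with the following properties. The region $u<u_H$ lies in $\D$, is untrapped, and all its outgoing rays reach $R=\infty$. It is the past of any observer at sufficiently large fixed $R$, and this observer has infinite proper time. If $u_H<\infty$, the cone $u=u_H$ lies in $\D$, has bounded $R$, and is an event horizon. Moreover:
\begin{enumerate}
\item[(i)] If $M<M_{\min}$, then $u_H=\infty$: the solution is global and there is no event horizon.
\item[(ii)] If $f\le0$ anywhere in $\D$, then $u_H<\infty$.
\item[(iii)] For every $M>M_{\min}$ there are data of mass $M$ with $u_H<\infty$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T1} rests on the following statement, proved in Subsections~\ref{local}--\ref{bounce}:
\begin{equation}\label{E}
\text{$\tau$ is unbounded on the past of any first singular point.}
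\end{equation}
Indeed, suppose that a sequence with $v\le v_1$ and $\tau\le\tau_1$ converged to $p\notin\D$. Then $\tau\le\tau_1$ on the interior of $J^-(p)$, and hence on the past of some first singular point, against~\eqref{E}.

Below, $c$ and $C$ are positive constants whose values may change, and $H^2=\sup_{x\ge0}|\psi|$.

\subsection{Evolution away from the center}\label{local}

We first check that the equations are consistent. Assume Eq.~\eqref{wave} and the equation for $F_v$, and define
\begin{equation}
E_0=f+\frac{4R_uR_v}{w},\quad
E_1=w\Big(\frac{R_u}{w}\Big)_u-\frac{R^2f_F\phi_u^2}{2},\quad
E_2=w\Big(\frac{R_v}{w}\Big)_v-\frac{R^2f_F\phi_v^2}{2},\quad
E_3=F_u+\frac{2R^2R_v\phi_u^2}{w}.
\end{equation}
Let $E_4$ be the left side of Eq.~\eqref{curv} minus its right side. Using $(R\phi_u)_v=-R_u\phi_v$ and $(R\phi_v)_u=-R_v\phi_u$, differentiation gives
\begin{equation}\label{ident}
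\begin{aligned}
\partial_uE_0&=4R_vE_1/w+f_FE_3, & \partial_vE_0&=4R_uE_2/w,\\
\partial_vE_1&=-R_uE_4-\tfrac14wf_{RF}E_3, & \partial_uE_2&=-R_vE_4-\tfrac12R^2f_{FF}\phi_v^2E_3,\\
\partial_vE_3&=2R^2(\phi_u^2E_2-\phi_v^2E_1)/w .
\end{aligned}
\end{equation}
When $E_4=0$ this system is linear and homogeneous, so the constraints propagate.

We extend $\psi$ smoothly to $x<0$ with $\psi\le0$. Eqs.~\eqref{wave}, \eqref{curv} and the equation for $F_v$ form a semilinear system. Picard iteration solves it uniquely on a null rectangle whose size depends only on bounds, on the two past edges, for
\begin{equation}\label{list}
|\ln R|,\quad|\ln w|,\quad|F|,\quad|R_u|,\quad|R_v|,\quad|\phi_u|,\quad|\phi_v| .
\end{equation}
Higher derivatives obey linear equations. Therefore these quantities cannot all stay bounded near a first singular point off the center. They are bounded on compact segments of the initial cone away from its vertex, because $R_u$ follows from Eq.~\eqref{norm} and $\phi_u$ from $(R\phi_u)_v=-R_u\phi_v$. With Lemma~\ref{L1} below, this shows that $\D$ contains a neighborhood of the initial cone.

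The extension of $\psi$ plays no role, because $F\ge0$ in $\D$. To see this, note that $F<0$ implies $f\ge1$, so that $R_u$ and $R_v$ have opposite signs. Follow backward the null ray along which $R$ grows to the future. By Eq.~\eqref{mass}, $F$ stays negative and the signs persist. But the ray ends at the center or on the initial cone, where $F\ge0$.

\subsection{The center}\label{center}

Let $r_0=1/(\sqrt2H)$, so that $\frac12\le f\le\frac32$ for $R\le r_0$. Near the center we use Christodoulou's formulation~\cite{chr86}. Label the outgoing cones by the central proper time $U$, and let a prime denote $d/dR$ along them. Define $h=\Phi'$, $\zeta=h-\phi=R\phi'$ and $\beta=-2\,\partial_UR|_v$. Eqs.~\eqref{norm}--\eqref{mass} give
\begin{equation}\label{bondi}
\partial_Uh-\tfrac12\beta h'=\tfrac12\beta'\zeta,\qquad
F'=\tfrac12f\zeta^2,\qquad
\beta'=\beta R\,\Gamma,\qquad \Gamma(R,x)=\frac{W(x)}{1-R^2\psi(x)},
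\end{equation}
with $\phi=R^{-1}\int_0^Rh\,dR$, and $F=0$, $\beta=1$ at $R=0$.

Conversely, take a solution of Eq.~\eqref{bondi}, let $v$ be constant on the ingoing characteristics, and define $w$ by $E_0=0$. Then Eq.~\eqref{wave} and the equation for $F_v$ hold. Eq.~\eqref{ident} gives $E_2=0$ and $E_3'=-\frac12R\psi_x\phi'^2E_3$. Since $E_3$ vanishes at the center, $E_3=E_1=E_4=0$, and the full system holds.

\begin{lemma}\label{L1}
Smooth data of any size on a cone segment $0\le R\le r<r_0$ have a unique smooth solution on the whole closed triangle bounded by this segment, the center, and the ingoing ray from $R=r$.
\end{lemma}

\begin{proof}
By assumption 1, the functions $\Gamma$, $\Gamma_R$, $\Gamma_x$ and $x\Gamma_x$ are bounded for $R\le r_0$. Hence, for any $h$,
\begin{equation}\label{beta}
c\le\beta\le C,\qquad|\beta'|\le CR,
\end{equation}
with constants that depend only on $\psi$.

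Let $N=\sup|h'|$ on a cone. From $\phi'=\int_0^1s\,h'(sR)\,ds$ we get $|\zeta|\le NR/2$ and $|\zeta'|\le3N/2$. Since $F\ge\frac14\int_0^R\zeta^2dR$,
\begin{equation}
|\zeta|^3\le3\int_0^R\zeta^2|\zeta'|\,dR\le18NF=18NxR^3 .
\end{equation}
Now $Rx'=f\zeta^2/(2R^2)-3x$, so $|\zeta Rx'|\le15NxR$. The factor $x$ is absorbed by $\Gamma_x$ in
$\beta''=(\beta R)'\Gamma+\beta R\Gamma_R+\beta\Gamma_xRx'$. We obtain
\begin{equation}\label{key}
|(\beta'\zeta)'|\le CN .
\end{equation}
Thus the nonlinear source obeys a linear estimate, whatever the size of the field. This step fails in general relativity, where $W=x$ is unbounded.

Higher derivatives are controlled through
\begin{equation}
x=\tfrac12\int_0^1s^2(f\phi'^2)(sR)\,ds,\qquad Rx'=\tfrac12f\phi'^2-3x .
\end{equation}
If $x$ and $Rx'$ are $C^{k}$, then $R\,Y(R,x)$ is $C^{k+1}$ for any smooth $Y$, and so is $f$. By induction, $h\in C^m$ gives $x,Rx'\in C^{m-1}$ and $\beta'\in C^m$. For $m\ge2$ the top derivative enters linearly, so
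\begin{equation}\label{tame}
\|\beta'\|_{C^m}\le C(\|h\|_{C^{m-1}})\,(1+\|h\|_{C^m}).
\end{equation}
For two functions $h$ with bounded $C^1$ norms, the equation for $F'$ gives $|\delta F|\le CR^2\|\delta h\|_{C^0}$. Hence $R|\delta x|$, $|\delta\beta|$ and $|\delta\beta'|$ are at most $C\|\delta h\|_{C^0}$.

Extend the data to a compactly supported function on $R\ge0$, and multiply $\Gamma$ by a cutoff that equals one on $[0,r]$ and vanishes beyond $r_0$. The characteristics move inward, so this does not affect the triangle and no condition is needed at $R=0$. Iterate
$\partial_Uh_{j+1}-\frac12\beta_jh_{j+1}'=\frac12\beta_j'\zeta_j$.
On any finite interval of $U$, Eqs.~\eqref{beta} and \eqref{key} and Gronwall's inequality bound the iterates in $C^1$. Eq.~\eqref{tame} then bounds them in each $C^m$ in turn. The difference estimate gives convergence and uniqueness. Finally, the triangle closes at finite $U$ because $\beta\ge c$.
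\end{proof}

We can now prove~\eqref{E} for a central point $p=(v_0,v_0)$. If the age is bounded on its past, $U$ has a finite limit $U_0$ at $p$. Take an earlier cone with $U_0-U$ small. An ingoing ray $v<v_0$ that leaves this cone inside the zone $R<r_0$ reaches the center before $U_0$. By Eq.~\eqref{beta} it started at $R\le C(U_0-U)<r_0/2$. By continuity, the cone has $R<r_0$ up to and slightly beyond $v_0$. Lemma~\ref{L1} then gives a solution on a neighborhood of $p$, a contradiction.

\subsection{Quantum-inspired saturating model}\label{saturate}

Now let $p=(u_0,v_0)$ be a first singular point off the center, and let $Q=[u_1,u_0]\times[v_1,v_0]$ with $u_0<v_1$. For either type of law,
\begin{equation}\label{Rlow}
R\ge r_1>0\quad\text{on }Q\setminus\{p\},
\end{equation}
where $r_1$ is the smaller of $1/H$ and the minimum of $R$ on the past edges. Otherwise $R$ would have a minimum below $r_1$ on some $Q\cap J^-(p')$, off the past edges. There $R_u,R_v\le0$, so $f\le0$, whereas $f\ge1-H^2R^2>0$.

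Wherever $R_u<0$, put $\kappa=-w/(4R_u)$. Then
\begin{equation}\label{kappa}
R_v=\kappa f,\qquad\partial_v\ln|R_u|=\kappa f_R,\qquad
\partial_u\ln\kappa=\frac{R\psi_x\phi_u^2}{2R_u},\qquad F_u=\frac{R^2f\phi_u^2}{2R_u}.
\end{equation}
On the initial cone $\kappa=1/(2f)$ is bounded.

\begin{lemma}\label{L2}
If $R_u<0$ and $\kappa\le C$ on a past subset of $\D$ with bounded $v$, then $\tau$ is bounded there.
\end{lemma}

\begin{proof}
We have $R\le v/2$, and so $R_v=\kappa f\le C$. Along a causal curve, $w\,du=4\kappa|R_u|\,du\le C(R_v\,dv-dR)$, which has a bounded integral. The length of the curve is at most $(\int w\,du\int dv)^{1/2}$.
\end{proof}

For a saturating law, $R_u/w$ does not increase with $u$, by Eq.~\eqref{ray}. Hence $R_u<0$ and $\kappa\le C$ throughout $\D$. Lemma~\ref{L2} and Subsection~\ref{center} exclude central first singular points.

On $Q\setminus\{p\}$, Eq.~\eqref{kappa} bounds $|R_u|$ above and below, so $w\le C$. Eq.~\eqref{wave} is then linear with bounded coefficients, and it bounds $\Phi$ and the first derivatives of $R$ and $\Phi$. With Eq.~\eqref{Rlow}, it follows that $\phi_u$ and $\phi_v$ are bounded. Eq.~\eqref{kappa} now bounds $F$ and $|\ln\kappa|$. All the quantities~\eqref{list} are bounded, so $p$ cannot exist and $\D=\T$.

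\subsection{Quantum-inspired bouncing model}\label{bounce}

For a bouncing law $R_u$ can change sign and $\kappa$ is not controlled. Moreover, the $Z^2$ term of Eq.~\eqref{curv} is negative where $\psi_{xx}>0$, and could drive $w$ to zero. Take $p$ and $Q$ as above, and suppose that $\tau$ is bounded on the past of $p$. We derive a contradiction in five steps.

\emph{Step 1: $R$ and $F$ are bounded.} For $p'\in\D$, consider a maximum of $\ln R-H\tau$ on $J^-(p')$. It is not at the center. Suppose it is not on the initial cone either. A backward displacement by $s(a,b)$, with $a,b\ge0$, lowers $\tau$ by at least $s\sqrt{wab}+o(s)$. Therefore $aR_u+bR_v\ge HR\sqrt{wab}$ for all such $a,b$, which forces $4R_uR_v\ge H^2R^2w$. But $4R_uR_v/w=R^2\psi-1<H^2R^2$. So the maximum is on the initial cone, and
\begin{equation}
R\le\tfrac12v\,e^{H\tau}.
\end{equation}
Let $R^*$ be the resulting bound on the past of $p$.

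Where $f\le0$ we have $\psi(x)\ge1/R^{*2}$. This bounds $x$, and hence $F$. From a point with $f>0$, follow backward the null ray along which $R$ decreases to the future. By Eq.~\eqref{mass}, $F$ does not decrease as we go back. The ray cannot reach the center, so it meets either the initial cone or a point with $f=0$. Thus $0\le F\le F^*$ on the past of $p$, for some finite $F^*$.

\emph{Step 2: a change of conformal factor fixes the sign of the $Z^2$ term.} Eqs.~\eqref{norm}--\eqref{ray} give
\begin{equation}
F_uF_v=-wR^4fZ^2,\qquad F_{uv}=-w\,(RfZ+R^4f_FZ^2).
\end{equation}
For any smooth $k(F)$, Eq.~\eqref{curv} therefore becomes
\begin{equation}\label{curv2}
(\ln w+k)_{uv}=w\left(-\tfrac14f_{RR}+R\sigma Z+R^4\sigma_FZ^2\right),\qquad\sigma=f_F-k_Ff .
\end{equation}
Fix $R_*\in[r_1,R^*]$. We choose an affine function $\lambda(F)$ of positive slope such that $(f_F-\lambda)/f$ is smooth at $R=R_*$. By assumption 2 there are three cases for the zeros of $f(R_*,\cdot)$.
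\begin{enumerate}
\item There is no zero. Take $\lambda=F$.
\item There are two simple zeros, with $f_F<0$ at the first and $f_F>0$ at the second. Let $\lambda$ agree with $f_F$ at both.
\item There is one double zero $F_1$, with $f_{FF}>0$. Take $\lambda=f_{FF}(R_*,F_1)(F-F_1)$.
\end{enumerate}
Set $k_F=(f_F-\lambda)/f$, evaluated at $R_*$. Then $\sigma(R_*,F)=\lambda(F)$, so $\sigma_F\ge c>0$ for $R$ near $R_*$ and $0\le F\le F^*$. The bracket in Eq.~\eqref{curv2} is then bounded below for all real $Z$.

Finitely many such neighborhoods cover $[r_1,R^*]$. So there is $\epsilon_0>0$ with the following property. On any null rectangle in $Q\setminus\{p\}$ where $R$ varies by at most $\epsilon_0$, one of finitely many bounded functions $k$ gives $(\ln w+k)_{uv}\ge-Cw$. Call $\A=\iint w\,du\,dv$ the area of the rectangle. If also $\A\le1$, integration gives
\begin{equation}\label{cross}
w(u,v')\,w(u',v)\le K\,w(u,v)\,w(u',v')\qquad(u'\le u,\ v'\le v)
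\end{equation}
within it, with $K$ independent of the rectangle.

\emph{Step 3: area forces proper time.} On such a rectangle, let $\ell$ be the supremum of the lengths of causal curves. Let $V(u,v)$ be the area of the part of the rectangle in the past of $(u,v)$. On that part, Eq.~\eqref{cross} bounds $w(u',v')$ from below by $w(u',v)w(u,v')/[Kw(u,v)]$. This is a flat metric in $(u',v')$, and its longest curve has squared length $V_uV_v/[Kw(u,v)]$. Hence $w\ge V_uV_v/(K\ell^2)$ everywhere.

Follow the curve $\dot u=1/(2V_u)$, $\dot v=1/(2V_v)$ backward from the future corner. Along it $\dot V=1$, and it continues until $V\to0$. Its length is at least $\A/(2\sqrt K\ell)$, so $\ell^2\ge\A/(2\sqrt K)$. A rectangle of area larger than one contains one of unit area. Thus every rectangle on which $R$ varies by at most $\epsilon_0$ satisfies
\begin{equation}\label{height}
\ell\ge c\min(1,\A).
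\end{equation}

\emph{Step 4: $Q$ has finite area.} Suppose not. Then every rectangle $[u',u_0]\times[v',v_0]\subset Q$ with $u'<u_0$ and $v'<v_0$ has infinite area. Let $\Lambda<\infty$ be the total variation of $R$ along its two past edges. Choose $u''<u_0$ and $v''<v_0$ so that $Q'=[u',u'']\times[v',v'']$ has area $\A\ge\Lambda+1$.

Since $|R_{uv}|\le Cw$, on $Q'$ we have
\begin{equation}
|R_u|\le b(u)=|R_u(u,v')|+C\int_{v'}^{v''}w\,dv,\qquad\int_{u'}^{u''}b\,du\le(1+C)\A ,
\end{equation}
and likewise for $R_v$. We can therefore cut $Q'$ into $n\times n$ cells, with $n\le C_1\A$, on each of which $R$ varies by at most $\epsilon_0$. The constant $C_1$ does not depend on $Q'$.

The cells $(i,j)$ with fixed $i-j$ form a chain, in which the future corner of each is the past corner of the next. There are $2n-1$ chains, so one has total area at least $1/(2C_1)$. Adding Eq.~\eqref{height} along it gives
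\begin{equation}
\tau(u'',v'')\ge\tau(u',v')+c\min\big(1,1/(2C_1)\big).
\end{equation}
We can restart from $(u'',v'')$ and gain the same amount indefinitely. This contradicts the bound on $\tau$.

\emph{Step 5: the solution extends.} Now $R_{uv}$ is integrable on $Q$, so $R$ has a limit at $p$. Shrink $Q$ until $R$ varies by at most $\epsilon_0$, $\A\le1$ and $\A\sup|W|\le2$. Then Eq.~\eqref{cross} holds on $Q\setminus\{p\}$. The integral form of Eq.~\eqref{wave} bounds $\Phi$ and gives
\begin{equation}\label{der}
|R_u|+|\phi_u|\le C(1+V_u),\qquad|R_v|+|\phi_v|\le C(1+V_v),
\end{equation}
where $V$ now refers to $Q$.

We use Eq.~\eqref{cross} in three ways. Putting $(u',v')$ at the past corner gives $1\le Cw$. Putting one primed variable on a past edge and integrating over the other gives $V_u,V_v\le Cw$. Integrating over both gives $V_uV_v\le Kw$. Hence $|\phi_u\phi_v|\le Cw$, that is, $Z$ is bounded.

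Eq.~\eqref{curv} now gives $|(\ln w)_{uv}|\le Cw$, which is integrable. So $\ln w$ is bounded, and by Eq.~\eqref{der} so are all the quantities~\eqref{list}. This contradiction proves~\eqref{E} and completes the proof of Theorem~\ref{T1}.

\subsection{Event horizons and the minimal mass}\label{horizon}

We turn to Theorem~\ref{T2}. The argument follows the outline of Dafermos's in general relativity~\cite{daf}, but it must allow for $\psi_x<0$. Since $q_x=\frac13x^{-5/3}W$, we have $\psi_x>0$ on $[0,x_e]$. For a bouncing law, therefore, $x_m>x_e$.

Call a cone \emph{escaping} if it lies in $\D$, has $f>0$, and $R\to\infty$ along it. Let $u_H$ be the supremum of the $u$ such that all cones up to $u$ are escaping. On these cones $R_u<0<R_v$, $F_u\le0\le F_v$ and $F\le2M$. They also satisfy
\begin{equation}\label{star}
x\ge x_e\ \Longrightarrow\ F<F_{\min}.
\end{equation}
Otherwise, since $x\to0$ along the cone, it would contain a sphere with $x=x_e$ and $F\ge F_{\min}$, where $f\le0$.

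We next bound $\kappa$ on these cones. By Eq.~\eqref{kappa}, $\partial_u\ln\kappa=f_F|F_u|/f$, which can be positive only where $x>x_m$. There $F<F_{\min}$, so
\begin{equation}
f\ge1-\sup_{x\ge x_m}\frac{q(x)}{q(x_e)}>0,\qquad f_F=-x^{1/3}\psi_xF^{-1/3}\le CF^{-1/3}.
\end{equation}
Since $F$ is monotonic in $u$ and $F^{-1/3}$ is integrable at zero,
\begin{equation}\label{kb}
\kappa(u,v)\le C\kappa(0,v),
\end{equation}
with $C$ depending only on $\psi$. By Lemma~\ref{L2} and~\eqref{E}, no first singular point has $u\le u_H$. In particular, if $u_H$ is finite, the cone $u_H$ lies in $\D$.

Choose $R_1$ so that $R\ge R_1$ and $0\le F\le2M$ imply $\frac12\le f\le 2$, $\psi_x>0$ and $|f_R|\le C/R^2$. We call this the far zone. Along an outgoing ray in it, $\partial_v\ln|R_u|=R_vf_R/f$, so $|R_u|$ changes by at most a fixed factor.

\emph{If $u_H<\infty$, then $R$ is bounded on the cone $u_H$.} Suppose not. By continuity, on this cone $R_v\ge0$ and $f\ge0$, and $x>x_e$ implies $F\le F_{\min}$. Also $R_u<0$ by Eq.~\eqref{kb}. At a zero of $R_v$ we would have $f=0$, hence $x\le x_e$ and $\psi_x>0$. Near such a point $R_v/w$ is non-negative and non-increasing in $v$, by Eq.~\eqref{ray}. So $R_v$ would vanish at all later $v$, and $R$ would be bounded. Therefore $R_v>0$ and the cone is escaping.

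Now choose $v_1$ with $R(u_H,v_1)>R_1$. For small $\epsilon$, the cones $u\le u_H+\epsilon$ lie in $\D$ and are untrapped up to $v_1$, where $R>R_1$. Beyond $v_1$ they stay in the far zone, because $R$ grows with $v$ and $F$ does not grow with $u$ as long as $f>0$. There $\kappa$ does not grow with $u$, so these cones lie in $\D$ by Lemma~\ref{L2} and~\eqref{E}. Since $|R_u|\le C$ on them, $R(u,v)\ge R(u_H,v)-C\epsilon\to\infty$. They are escaping, against the definition of $u_H$. This argument also shows that $u_H>0$.

\emph{Distant observers.} Take $R_o>R_1$, larger than all radii on the cone $u_H$ if $u_H<\infty$. The worldline $R=R_o$ meets each cone $u<u_H$ once, and $v\to\infty$ along it as $u\to u_H$. Its past is therefore the region $u<u_H$. Its proper time is $ds=2|R_u|\,du/\sqrt f$. Integrating along the ingoing ray $v$ from the initial cone to the observer, and using the far zone estimate, we get
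\begin{equation}
\tfrac12v-R_o=\int|R_u(u,v)|\,du\le C\int ds .
\end{equation}
Letting $v\to\infty$ shows that the observer has infinite proper time.

\emph{Statements (i) and (ii).} Statement (ii) follows because the region $u<u_H$ is untrapped. For (i), suppose that $M<M_{\min}$ and $u_H<\infty$. For $u\le u_H$ we have $f\ge1-(M/M_{\min})^{2/3}>0$ and $|f_R|\le C\min(R,R^{-2})$. Integrating $\partial_v\ln|R_u|=R_vf_R/f$ outward from the center bounds $|R_u|$ on this region. Then $R(u_H,v)\ge v/2-Cu_H\to\infty$, a contradiction.

\emph{Statement (iii).} We use a short pulse, in the spirit of Refs.~\cite{chr91,chr09}. Put $R_e=(F_{\min}/x_e)^{1/3}$ and enlarge $R_1$ so that $R_1>R_e$. Take
\begin{equation}
\phi=B\sqrt\delta\,\chi\big((R-R_1)/\delta\big),
\end{equation}
with $\chi\ne0$ smooth and supported in $(0,1)$. While $F\le2M$ we have $f\ge\frac12$, so the pulse would add at least $\frac14R_1^2B^2\int\chi'^2$ to $F$. By continuity, some $B$, bounded independently of $\delta$, gives total mass $M$ and $f\ge\frac12$.

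Suppose that $u_H=\infty$. The region $v\le2R_1$ is flat, with $R=(v-u)/2$. Consider the strip $2R_1\le v\le2R_1+2\delta$, $0\le u\le2R_1-R_e$, on which $R\ge R_e/2$. Eqs.~\eqref{kappa} and \eqref{kb} give $R_v\le C$, $c\le|R_u|\le C$ and $w\le C$, uniformly in $\delta$. Eq.~\eqref{wave} then gives $\Phi=O(\delta^{1/2})$ and $\Phi_u=O(\delta^{3/2})$. Thus $\phi_u=O(\delta^{1/2})$ and $F_u=O(\delta)$.

At the future corner of the strip, $F=2M-O(\delta)$ and $R=R_e/2+O(\delta)$. For small $\delta$ this means $F>F_{\min}$ and $x>x_e$, against Eq.~\eqref{star}. The proof of Theorem~\ref{T2} is complete.

\subsection{A bounce behind the horizon}

Bounces do occur within the scope of the theorems. For $\gamma=1$ the flat homogeneous solution has $x=a^{-6}$ and $a^6=1+9t^2$. Let $\eta$ be conformal time, with the bounce at $\eta=0$, and let $r$ be the comoving radius. The apparent horizon lies at $r_{\rm ah}=1/|\dot a|$, which is asymptotic to $2|\eta|$ for large $|\eta|$.

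Take $\eta_0$ large. As initial data, use this solution on the cone $r=\eta+\eta_0$ up to $r=0.6\,\eta_0$, and then let $\phi$ become constant over a short distance. At the end of the homogeneous segment $r_{\rm ah}\simeq0.8\,\eta_0$, so the data are untrapped. Their density tends to zero as $\eta_0\to\infty$.

By uniqueness, the development is homogeneous up to the ingoing ray $r=0.2\,\eta_0-\eta$. This region contains all spheres with $r,|\eta|\le0.1\,\eta_0$. Since the minimum of $r_{\rm ah}$ does not depend on $\eta_0$, it contains trapped spheres, then the bounce, then antitrapped spheres. This is the sequence described in Ref.~\cite{bmm}, obtained here from smooth untrapped data of finite mass. By Theorem~\ref{T2}(ii), it takes place behind an event horizon.

\section{Concluding remarks}\label{end}

We have shown that a bounded effective density prevents singularities in the collapse of a scalar field for arbitrary spherical profiles, in the sense of Theorem~\ref{T1}. Near the center, the bound on $\rho_{\rm eff}$ makes the nonlinear equations obey linear estimates. Away from the center, a bouncing law is controlled because it has a single maximum.

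In these equations, the proposal of Ref.~\cite{bmm} that collapse leaves no event horizon holds for every profile with $M<M_{\min}$. It fails whenever a trapped sphere forms. A bounce inside a trapped cloud can be visible only through physics that Eqs.~\eqref{cov} and \eqref{f} do not contain, such as evaporation or a modification of the exterior.

The results have definite limits. They concern spherical symmetry and scalar matter, and they do not remove the shell crossings of dust. They require a bounded law, so Eq.~\eqref{bmmlaw} must be modified at some density above $\rho_{\rm cr}$. They do not assert geodesic completeness. Our bounds are not uniform as $v\to\infty$, where a Cauchy horizon and mass inflation may appear, so there is no conflict with Ref.~\cite{df}. For bouncing laws, we have not excluded boundary points at finite $v$ inside the black hole whose past contains curves of unbounded proper time. The existence of such points, the nature of the boundary $v=\infty$, and the borderline case $M=M_{\min}$ remain open.

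\end{document}
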